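\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainQ}{Main Question}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\rrank}{\mathsf{rrank}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cU}{\mathcal{U}}

\title{The Cost of Derandomizing Decision Tree Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cornelissen, Mande, and Patro (2022) conjectured that the deterministic and randomized decision tree rank of every total Boolean function are polynomially related. We settle this conjecture and determine the dependence on the input length $n$ that it is missing.

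\paragraph{Randomized rank does not bound rank.} There is a total function with randomized rank at most $2$ and deterministic rank $\Omega(\log n)$. The conjecture is therefore false, even if the polynomial is replaced by an arbitrary function.

\paragraph{One logarithm suffices for derandomization.} Every total function of randomized rank $r$ has deterministic rank $\widetilde O(r^3)\cdot\log n$. This improves the bound $r^4\,\mathrm{polylog}(n)$ of Chattopadhyay, Dahiya, Mande, Radhakrishnan, and Sanyal (2023), and its dependence on $n$ is optimal. The proof uses the information revealed by a randomized tree as a potential function.

\paragraph{One-sided and zero error.} For one-sided error the upper bound improves to $O(r^2\log n)$. The conjecture fails even for zero error, where randomized rank $3$ is compatible with deterministic rank $\Omega(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

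Randomness is of limited help to a query algorithm that must handle every input. Nisan~\cite{Nis91} showed that if a total function $f\colon\bits^n\to\bits$ has a randomized decision tree of depth $d$, then it has a deterministic one of depth $O(d^3)$, however large $n$ is. It is natural to ask which other cost measures of decision trees obey such a law.

One of the oldest of these measures is the \emph{rank}, introduced by Ehrenfeucht and Haussler~\cite{EH89} in their work on learning decision trees. Suppose that an algorithm must guess the answer to each query before making it, and pays only for its wrong guesses. The least worst-case payment needed to compute $f$ is $\rank(f)$. In this form rank is the guessing complexity that governs the quantum speedups of Lin and Lin~\cite{LL16} and of Beigi and Taghavi~\cite{BT20}, as Cornelissen, Mande, and Patro~\cite{CMP22} showed. Rank can be far smaller than depth: the OR function has depth $n$ and rank $1$. See~\cite{DM23} for a systematic study.

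The \emph{randomized rank} $\rrank(f)$ is defined in the same way, except that the algorithm may toss coins and may err with probability $\frac13$ on each input.

\begin{mainQ}
Is $\rank(f)\le\rrank(f)^{O(1)}$ for every total Boolean function $f$?
\end{mainQ}

Cornelissen, Mande, and Patro~\cite{CMP22} conjectured that the answer is yes. Two earlier results bear on the conjecture.

\begin{description}
\item[Polynomial separations.] The two measures differ polynomially on the complete binary AND-OR tree~\cite{CMP22}. A nearly quadratic gap follows from the pointer functions of~\cite{ABB+17}; we recall the argument in Section~\ref{sec:onesided}.

\item[Derandomization through size.] Chattopadhyay, Dahiya, Mande, Radhakrishnan, and Sanyal~\cite{CDMRS23} bounded the logarithm of deterministic tree size by the fourth power of the logarithm of randomized tree size, up to a factor $\mathrm{polylog}(n)$. They deduced that $\rank(f)\le\rrank(f)^4\,\mathrm{polylog}(n)$.
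\end{description}

The second result is the closest one to ours, and the strongest upper bound that we know of. It leaves open whether any dependence on $n$ is needed. The route through size makes this hard to see: a tree of rank $r$ can have about $n^r$ leaves, so every power of the logarithm of the size brings another factor of $\log n$.

\subsection{Our Results}

We show that a dependence on $n$ is needed, and that it is exactly one factor of $\log n$. We write $\rrank^1$ and $\rrank^0$ for the one-sided and zero-error versions of randomized rank, so that $\rrank\le\rrank^1\le\rrank^0\le\rank$.

\subsubsection*{Randomized Rank Does Not Bound Rank}

Our first result refutes the conjecture.

\begin{theorem}[Separation]\label{thm:sep}
For all integers $r\ge2$ and $n\ge\max\{r,8\}^4$, there is a function $f\colon\bits^n\to\bits$ with
\[
\rrank^1(f)\le r\qquad\text{and}\qquad\rank(f)>\frac{(r-1)\log n}{15}.
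\]
\end{theorem}

Taking $r=2$ shows that no function of the randomized rank alone bounds the rank.

\subsubsection*{One Logarithm Suffices for Derandomization}

Our main technical result shows that the conjecture becomes true once this single logarithm is inserted.

\begin{theorem}[Derandomization]\label{thm:main}
For every non-constant $f\colon\bits^n\to\bits$ with $\rrank(f)=r$,
\[
\rank(f)=O\bigl(r^3\log^2(2r)\cdot\log(n+1)\bigr).
\]
\end{theorem}

Together, the two theorems show that for every fixed $r\ge2$, the largest rank of an $n$-bit function of randomized rank at most $r$ is $\Theta(\log n)$.

Theorem~\ref{thm:main} also applies to AND-OR decision trees, which may query the AND or the OR of any set of variables. For this model, \cite{CDMRS23} proved a fourth-power derandomization up to $\mathrm{polylog}(n)$ factors.

\begin{corollary}
If a total function $f$ has a bounded-error randomized AND-OR decision tree of depth $s\ge1$, then it has a deterministic one of depth $O(s^3\log^2(2s)\log^2(n+1))$.
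\end{corollary}
\begin{proof}
An AND or an OR can be evaluated with at most one wrong guess, so $\rrank(f)\le s$. Conversely, one AND query and one OR query tell whether a given sequence of guesses is entirely correct. Binary search therefore finds the next wrong guess of a deterministic tree with $O(\log(n+1))$ queries. Apply this to the tree given by Theorem~\ref{thm:main}.
\end{proof}

\subsubsection*{One-Sided and Zero Error}

When the error is one-sided, the dependence on the randomized rank is quadratic.

\begin{theorem}[Derandomization for One-Sided Error]\label{thm:onesided}
For every $f\colon\bits^n\to\bits$,
\[
\rank(f)\le54\,\rrank^1(f)^2\log(n+1)+1.
\]
\end{theorem}

Here neither the exponent $2$ nor the power of $\log n$ can be lowered. Finally, forbidding errors altogether does not rescue the conjecture.

\begin{theorem}[Separation for Zero Error]\label{thm:zero}
For every $h\ge1$ there is a total function $f$ on $n=(3h)^h$ bits with $\rrank^0(f)\le3$ and $\rank(f)\ge h=\Omega(\log n/\log\log n)$.
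\end{theorem}

Two quantitative questions remain open. The best exponent of $r$ in Theorem~\ref{thm:main} lies between $2$ and $3$, and Theorems~\ref{thm:onesided} and~\ref{thm:zero} leave a gap of $\log\log n$ for zero error.

\subsection{Proof Overviews}

The separations are short, and we explain them where they are proved. Here we outline the proof of Theorem~\ref{thm:main}.

\paragraph{An information potential.}
Ehrenfeucht and Haussler~\cite{EH89} bound rank by counting the terms of DNFs for $f$ and $\neg f$. They arrange for each wrong guess to falsify a noticeable fraction of the terms. The leaves of a randomized tree cannot play this role, since they need not be certificates.

We fix one randomized tree and instead track the largest amount of information that its transcript can reveal about an input that is still possible. This uses the information cost of decision trees studied by Agarwal, Ben-David, and Blais~\cite{ABB26}. The potential starts at $O(r\log n)$, and this is the only place where $n$ enters our bound. Suppose that, on every surviving input with a given function value, the transcript contradicts a random literal with probability at least $\delta$. We show by the chain rule that imposing one of these literals lowers the potential by $\delta$. The deterministic tree queries that literal and guesses that it is false.

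\paragraph{Finding the literals.}
A tree of low rank is shallow on a typical input $y$. Let $q$ be the distribution of its queries on $y$. Every input $x$ with $f(x)\ne f(y)$ differs from $y$ on a set of $q$-measure $\Omega(1/r)$. We need more: the tree, when run on $x$, must actually \emph{read} a noticeable part of this set. This is where totality is used.

We move $x$ towards $y$ by resetting variables drawn from $q$, rejecting any step that would change $f$. In the long run an $\Omega(1/r)$ fraction of the steps must be rejected. If the tree reads little of $q$ on $x$, then the first many steps are all accepted. We then show that a rejection rate that starts low stays low. The reason is that a tree of rank $r$ restricted to $m$ sampled variables has at most $(m+1)^r$ leaves, so a uniform convergence argument compares the next rejection probability with the past rejection rate, with no dependence on $n$.

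\section{Preliminaries}

Logarithms are in base $2$, and all implied constants are absolute. A \emph{literal} is a condition $x_i=b$, and a \emph{subcube} is the set of inputs satisfying a consistent collection of literals. For a set of inputs $A$ and a literal $\ell$, we write $A_\ell$ for the set of members of $A$ that satisfy $\ell$. A variable is \emph{sensitive} at $x$ if flipping it changes $f(x)$. An input $z$ is \emph{between} $x$ and $y$ if $z_i\in\{x_i,y_i\}$ for all $i$.

\subsection{Rank and Randomized Rank of a Function}

Our decision trees never query a variable twice on one path. A leaf has rank $0$. A node whose subtrees have ranks $a$ and $b$ has rank $\max\{a,b\}$ if $a\ne b$, and rank $a+1$ if $a=b$. The rank of $f$ is the least rank of a tree computing $f$.

If one outgoing edge of each internal node is marked as the \emph{guess}, then taking the other edge is a \emph{mistake}.

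\begin{fact}[\cite{CMP22}]\label{fact:guess}
A tree has rank at most $r$ if and only if its guesses can be chosen so that every path has at most $r$ mistakes.
\end{fact}
\begin{proof}
If we always guess a child of larger rank, then rank never increases along a path and every mistake lowers it. Conversely, by induction the guessed child has rank at most $r$ and the other child has rank at most $r-1$, so their parent has rank at most $r$.
\end{proof}

In particular, restricting a tree to a subcube does not increase its rank.

\begin{fact}\label{fact:basic}
A tree of rank at most $r$ on $n$ variables has
(a) a leaf of depth at most $r$,
(b) at most $(n+1)^r$ leaves, and
(c) expected depth at most $2r$ on a uniformly random input.
\end{fact}
\begin{proof}
For (a), make a mistake at every node. For (b), a leaf is determined by the depths at which its mistakes occur. For (c), each query is a mistake with probability $\frac12$ given the earlier answers, so the expected depth is twice the expected number of mistakes.
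\end{proof}

A \emph{randomized tree} $R$ is a distribution over trees $T$, and its rank is the largest rank in its support. We let $\rrank(f)$ be the least rank of a randomized tree that outputs $f(x)$ with probability at least $\frac23$ on every $x$. For $\rrank^1(f)$ we also require that it never outputs $1$ when $f(x)=0$. For $\rrank^0(f)$ we allow the output ``?'' and require that it never outputs $1-f(x)$.

\begin{fact}[\cite{Nis91}]\label{fact:hybrid}
Suppose that $R$ computes $f$ with error at most $\frac13$ and $f(x)\ne f(z)$. With probability at least $\frac13$, the tree $T\sim R$ on input $x$ queries a variable on which $x$ and $z$ differ.
\end{fact}
\begin{proof}
With probability at least $\frac13$ the tree is correct on both inputs, and then their paths separate.
\end{proof}

\subsection{Information Capacity of a Set of Inputs}

Fix a randomized tree $R$ of rank at most $r$. The \emph{transcript} on input $x$ is the pair $\Pi(x)=(T,L)$, where $T\sim R$ and $L$ is the leaf of $T$ reached by $x$. For a random input $X$ independent of $T$, the mutual information $\mathrm I(X;\Pi(X))=\mathrm I(X;L\mid T)$ is the information cost of $R$ in the sense of~\cite{ABB26}. We define the \emph{capacity} of a nonempty set $A\subseteq\bits^n$ as
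\[
\capa(A)=\max_{X\text{ supported on }A}\ \mathrm I(X;\Pi(X)).
\]
Capacity does not increase when $A$ shrinks. As observed in~\cite{ABB26}, information cost is at most the logarithm of the number of leaves, because $\mathrm I(X;L\mid T)\le\mathrm H(L\mid T)$. By Fact~\ref{fact:basic}(b),
\begin{equation}\label{eq:cap}
0\le\capa(A)\le r\log(n+1).
\end{equation}

\section{Randomized Rank Does Not Bound Rank}

In this section, we construct the counterexample of Theorem~\ref{thm:sep}.

\subsection{Proof Overview}

The input is divided into blocks. In a $1$-input, two thirds of the blocks carry the same message, and this message names the remaining third, whose contents are ignored. A randomized algorithm reads the message from a random block, and can then predict everything that it has to check. A deterministic algorithm may find that all the blocks it has looked at are among the ignored ones.

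\subsection{Proof of Theorem~\ref{thm:sep}}

\begin{proof}
Put $t=r-1$, $m=\lfloor n^{1/4}\rfloor\ge\max\{r,8\}$, and $k=\lfloor\frac13t\log m\rfloor\ge1$. The input has $3k$ blocks $x^{(1)},\dots,x^{(3k)}$, each made of $t$ segments of $m$ bits. This uses $3ktm\le t^2m\log m\le m^4\le n$ variables, and the function ignores the others.

There are at most $2^{3k}\le m^t$ sets $E\subseteq[3k]$ of size $k$. We can therefore give each of them a distinct \emph{name} $w_E\in\bits^{tm}$ with exactly one $1$ in each segment. Define
\[
f(x)=1\iff\text{for some $E$ of size $k$, we have $x^{(j)}=w_E$ for all $j\notin E$.}
\]

\emph{Upper bound.} Choose $j\in[3k]$ uniformly. In each segment of block $j$, query the bits from left to right, guessing $0$, until a $1$ appears. Reject if some segment has no $1$, or if the $t$ positions found do not form a name. Otherwise they form some $w_E$, and all the bits read so far agree with $w_E$. Query the unread bits of all blocks outside $E$, guessing that they agree with $w_E$. Reject at the first mistake, and accept if there is none.

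This makes at most $t+1=r$ mistakes, and it accepts only $1$-inputs. If $f(x)=1$ because of the set $E$, it accepts whenever $j\notin E$, which has probability $\frac23$. Hence $\rrank^1(f)\le r$.

\emph{Lower bound.} Consider a subcube that fixes at most $k$ variables. Some set $E$ of size $k$ contains every block with a fixed variable. Setting the other $2k$ blocks to $w_E$ gives a $1$-input in the subcube. Setting them to zero gives a $0$-input, since a $1$-input has at most $k$ zero blocks. So a tree computing $f$ has no leaf of depth at most $k$. By Fact~\ref{fact:basic}(a),
\[
\rank(f)\ge k+1>\frac{t\log m}{3}\ge\frac{(r-1)\log n}{15},
\]
where the last step uses $n<(m+1)^4\le m^5$.
\end{proof}

\section{One Logarithm Suffices for Derandomization}

In this section, we prove Theorem~\ref{thm:main}. Throughout, $f\colon\bits^n\to\bits$ is non-constant and $R$ is a fixed randomized tree of rank $r\ge1$ that computes $f$ with error at most $\frac13$. A subcube is \emph{live} if $f$ is not constant on it.

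\subsection{From Potentials to Rank}

We start with the potential argument of~\cite{EH89}, in an abstract form.

\begin{lemma}\label{lem:potential}
Let $\Phi$ map live subcubes to $[0,K]$, with $\Phi(\rho')\le\Phi(\rho)$ whenever $\rho'\subseteq\rho$, and let $\delta>0$. Suppose that every live subcube $\rho$ has a literal $\ell$ on a free variable such that either $\rho_\ell$ is not live or $\Phi(\rho_\ell)\le\Phi(\rho)-\delta$. Then $\rank(f)\le K/\delta+1$.
\end{lemma}
\begin{proof}
While the current subcube is live, query the variable of $\ell$ and guess that $\ell$ is false. The potential never increases, and each mistake either ends the computation or lowers the potential by $\delta$. Now apply Fact~\ref{fact:guess}.
\end{proof}

\subsection{Refuted Literals Reduce Capacity}

A transcript \emph{refutes} the literal $x_i=b$ if its path queries $x_i$ and receives the answer $1-b$.

\begin{lemma}[Capacity Lemma]\label{lem:drop}
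Let $A$ be a nonempty set of inputs and $q$ a distribution over literals. Suppose that for every $x\in A$, the transcript $\Pi(x)$ refutes an independent literal drawn from $q$ with probability at least $\delta$. Then some $\ell$ in the support of $q$ satisfies
\[
A_\ell=\emptyset\qquad\text{or}\qquad\capa(A_\ell)\le\capa(A)-\delta.
\]
\end{lemma}
\begin{proof}
Assume that $A_\ell$ is nonempty for every $\ell$ in the support of $q$. Draw $\Lambda\sim q$, and then draw $X$ from a distribution attaining $\capa(A_\Lambda)$. Let $\Pi=\Pi(X)$. Since $\Pi$ is independent of $\Lambda$ given $X$, the chain rule gives
\[
\capa(A)\ge\mathrm I(X;\Pi)=\mathrm I(\Lambda;\Pi)+\mathrm I(X;\Pi\mid\Lambda)=\mathrm I(\Lambda;\Pi)+\E[\capa(A_\Lambda)].
\]
It remains to show that $\mathrm I(\Lambda;\Pi)\ge\delta$.

Let $u(\pi)$ be the $q$-measure of the literals refuted by the transcript $\pi$. By assumption, $\E[u(\Pi)]\ge\delta$. As $X$ satisfies $\Lambda$, the transcript never refutes $\Lambda$. So the law of $\Lambda$ given $\Pi=\pi$ is supported on a set of $q$-measure $1-u(\pi)$, and its relative entropy from $q$ is at least $-\log(1-u(\pi))\ge u(\pi)$. The average of these relative entropies is $\mathrm I(\Lambda;\Pi)$.
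\end{proof}

\subsection{Transcripts Refute Many Literals}

We now establish the hypothesis of the Capacity Lemma. In this subsection we fix two inputs $x$ and $y$, and for each input $z$ we write
\[
D(z)=\{i:z_i\ne y_i\},\qquad S(z)=\{i\in D(z):i\text{ is sensitive at }z\}.
\]
The first step shows that on a small set of variables, a small family of sets separates $S(z)$ from the complement of $D(z)$. It uses a sampling argument in the style of Newman~\cite{New91}.

\begin{lemma}\label{lem:cover}
Let $m\ge2$ and let $V\subseteq[n]$ have size at most $2m$. There is a family $\cU(V)$ of subsets of $V$, with $\ln(1+|\cU(V)|)=O(r\log^2m)$, such that for every $z$ that agrees with $x$ outside $V$, some $U\in\cU(V)$ satisfies
\[
S(z)\cap V\subseteq U\subseteq D(z).
\]
\end{lemma}
\begin{proof}
Restrict all trees to the subcube of inputs that agree with $x$ outside $V$. Let $j=\lceil2\log(4m)\rceil$. Call a $j$-tuple of trees \emph{good} for $z$ if every variable of $S(z)\cap V$ is queried on $z$ by at least one of its trees. By Fact~\ref{fact:hybrid}, a tuple of independent samples from $R$ fails to be good with probability at most $2m(2/3)^j\le\frac12$. There are at most $2^{2m}$ inputs $z$. By a union bound, some list of $2m+1$ tuples contains a good tuple for every $z$.

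For each tuple in the list and each choice of one leaf in each of its trees, put into $\cU(V)$ the set of variables to which one of these leaves assigns a value different from that in $y$. By Fact~\ref{fact:basic}(b), $|\cU(V)|\le(2m+1)^{rj+1}$. For a given $z$, a good tuple and the leaves reached by $z$ give the required set $U$.
\end{proof}

\begin{lemma}[Refutation Lemma]\label{lem:read}
Let $q$ be a distribution on $[n]$ and let $0<\alpha\le1$. Suppose that $q(D(z))\ge\alpha$ for every $z$ between $x$ and $y$ with $f(z)=f(x)$. Then
\[
\eta:=\Pr_{T\sim R,\ i\sim q}\bigl[\,T\text{ queries $i$ on input $x$, and }x_i\ne y_i\,\bigr]
=\Omega\!\left(\frac{\alpha}{r\log^2(2r/\alpha)}\right).
\]
\end{lemma}
\begin{proof}
Draw $v_1,v_2,\dots$ independently from $q$, and start with $z^0=x$. At step $m$, consider setting variable $v_m$ of $z^{m-1}$ to its value in $y$. If this would change $f$, the step is \emph{rejected} and $z^m=z^{m-1}$. Otherwise $z^m$ is the modified input. Every $z^m$ is between $x$ and $y$ and satisfies $f(z^m)=f(x)$, and the sets $D(z^m)$ can only shrink.

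Let $\beta_m$ be the fraction of the first $m$ steps that are rejected. Given the past, step $m+1$ is rejected with probability $q(S(z^m))$. A variable that still differs from $y$ was rejected every time it was drawn, so
\begin{equation}\label{eq:count}
m\beta_m\ge\#\{t\le m:v_t\in D(z^m)\}.
\end{equation}
The sequence $z^m$ is eventually equal to some $z^\infty$. By \eqref{eq:count} and the strong law of large numbers for each of the $n$ variables, almost surely
\begin{equation}\label{eq:limit}
\liminf_{m\to\infty}\beta_m\ge q(D(z^\infty))\ge\alpha.
\end{equation}

\medskip\noindent\emph{Step 1: the past rejection rate bounds the next rejection probability.}
Write $a_+=\max\{a,0\}$. We claim that for all $m\ge2$ and $0<\varepsilon\le1$,
\begin{equation}\label{eq:uniform}
\E\Bigl[\bigl(q(S(z^m))-(1+\varepsilon)\beta_m\bigr)_+\Bigr]\le\frac{C_1r\log^2m}{\varepsilon m},
\end{equation}
where $C_1$ is an absolute constant. We use the double sample method of Vapnik and Chervonenkis~\cite{VC71}. Draw fresh samples $v'_1,\dots,v'_m$ from $q$, and let $V=\{v_1,\dots,v_m,v'_1,\dots,v'_m\}$. For $U\subseteq V$, define
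\[
Y_U=\#\{t\le m:v'_t\in U\}-(1+\varepsilon)\,\#\{t\le m:v_t\in U\},
\qquad Y=\max_{U\in\cU(V)}(Y_U)_+ .
\]
The input $z^m$ agrees with $x$ outside $V$. So Lemma~\ref{lem:cover} and \eqref{eq:count} give
\[
\#\{t\le m:v'_t\in S(z^m)\}-(1+\varepsilon)m\beta_m\le Y.
\]
Averaged over the fresh samples, the first term becomes $m\,q(S(z^m))$. Since $Y\ge0$, the left side of \eqref{eq:uniform} is at most $\E[Y]/m$.

Condition on the $m$ unordered pairs $\{v_t,v'_t\}$. This fixes $V$ and $\cU(V)$, and leaves the orders within the pairs independent and uniform. For fixed $U$, the variable $Y_U$ is now a sum of independent terms. Each term is either the constant $0$, the constant $-\varepsilon$, or uniform on $\{1,-1-\varepsilon\}$. For $\lambda=\varepsilon/3$,
\[
\frac{e^{\lambda}+e^{-\lambda(1+\varepsilon)}}2
=e^{-\lambda\varepsilon/2}\cosh\bigl(\lambda(1+\varepsilon/2)\bigr)
\le e^{-\lambda\varepsilon/2+9\lambda^2/8}\le1.
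\]
Thus, conditionally, $\E[e^{\lambda Y_U}]\le1$ for each $U$, and $\E[e^{\lambda Y}]\le1+|\cU(V)|$. By Jensen's inequality and Lemma~\ref{lem:cover}, $\E[Y]=O(\varepsilon^{-1}r\log^2m)$. This proves \eqref{eq:uniform}.

\medskip\noindent\emph{Step 2: an early rejection is likely.}
Let $M\ge2$ be an integer, and let $G$ be the event that none of the first $M$ steps is rejected. For $m\ge M$ put $g_m=\E[\beta_m\mathbf 1_G]$, so that $g_M=0$ and
\[
(m+1)g_{m+1}=m\,g_m+\E\bigl[q(S(z^m))\mathbf 1_G\bigr].
\]
Applying \eqref{eq:uniform} with $\varepsilon=\sqrt{M/m}$ yields
\[
g_{m+1}\le\Bigl(1+\frac{\sqrt M}{m^{3/2}}\Bigr)g_m+\frac{C_1r\log^2m}{\sqrt M\,m^{3/2}}.
\]
We have $\sum_{m\ge M}\sqrt M\,m^{-3/2}\le3$. So for every $m\ge M$,
\[
g_m\le\frac{e^3C_1r}{\sqrt M}\sum_{s\ge M}\frac{\log^2s}{s^{3/2}}\le\frac{C_2r\log^2M}{M}
\]
for an absolute constant $C_2$. On the other hand, \eqref{eq:limit} and Fatou's lemma give $\liminf_mg_m\ge\alpha\Pr[G]$. Take $M=\lceil C_3(r/\alpha)\log^2(2r/\alpha)\rceil$ with a sufficiently large absolute constant $C_3$. The two bounds then imply $\Pr[G]\le\frac12$.

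\medskip\noindent\emph{Step 3: an early rejection is visible from $x$.}
Fix samples for which $G$ fails. Then some input with function value $1-f(x)$ differs from $x$ only on $\{v_1,\dots,v_M\}\cap D(x)$. By Fact~\ref{fact:hybrid}, an independent tree $T\sim R$ queries a variable of this set on input $x$ with probability at least $\frac13$. Over both the samples and $T$, this event has probability at most $M\eta$, by a union bound. Hence $M\eta\ge\frac13\cdot\frac12$, and $\eta\ge1/(6M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For a live subcube $\rho$, let
\[
\Phi(\rho)=\capa\bigl(\rho\cap f^{-1}(0)\bigr)+\capa\bigl(\rho\cap f^{-1}(1)\bigr).
\]
This potential is monotone, and by \eqref{eq:cap} it lies between $0$ and $K=2r\log(n+1)$.

Fix a live subcube $\rho$. By Fact~\ref{fact:basic}(c) applied to the restricted trees, there is some $y\in\rho$ on which $R$ queries at most $2r$ free variables in expectation. For each free variable $i$, let $p_i$ be the probability that $i$ is queried on $y$. By Fact~\ref{fact:hybrid}, every $z$ in the nonempty set $A=\{z\in\rho:f(z)\ne f(y)\}$ satisfies $\sum_{i:z_i\ne y_i}p_i\ge\frac13$. So the distribution $q(i)=p_i/\sum_jp_j$ on the free variables is well defined, and
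\[
q(\{i:z_i\ne y_i\})\ge\frac1{6r}\qquad\text{for all }z\in A.
\]

If $x\in A$, then every $z$ between $x$ and $y$ with $f(z)=f(x)$ is also in $A$. The Refutation Lemma therefore applies to $x$ and $y$ with $\alpha=1/(6r)$. For $i\sim q$, it shows that $\Pi(x)$ refutes the literal ``variable $i$ equals $y_i$'' with probability at least
\[
\delta=\frac{c}{r^2\log^2(2r)},
\]
where $c>0$ is an absolute constant. By the Capacity Lemma, one of these literals $\ell$ has $A_\ell=\emptyset$ or $\capa(A_\ell)\le\capa(A)-\delta$. Hence either $\rho_\ell$ is not live or $\Phi(\rho_\ell)\le\Phi(\rho)-\delta$. Lemma~\ref{lem:potential} now gives
\[
\rank(f)\le K/\delta+1=O\bigl(r^3\log^2(2r)\log(n+1)\bigr).\qedhere
\]
\end{proof}

\section{One-Sided and Zero Error}

In this section, we prove Theorems~\ref{thm:onesided} and~\ref{thm:zero}.

\subsection{A Quadratic Bound for One-Sided Error}\label{sec:onesided}

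With one-sided error, accepting leaves are certificates. We can then count terms on the side of the $1$-inputs, as in~\cite{EH89}, and use capacity only for the $0$-inputs. This avoids the Refutation Lemma.

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
We may assume that $f$ is non-constant. Let $R$ attain $r=\rrank^1(f)\ge1$. A given $1$-input is rejected by all of $n$ independent trees from $R$ with probability at most $3^{-n}$. So some $n$ trees together accept every $1$-input. Their accepting leaves form a family $\mathcal C$ of at most $n(n+1)^r$ subcubes whose union is $f^{-1}(1)$. For a live subcube $\rho$, let $N(\rho)\ge1$ be the number of members of $\mathcal C$ that meet $\rho$, and put
\[
\Phi(\rho)=\log N(\rho)+\capa\bigl(\rho\cap f^{-1}(0)\bigr)\le3r\log(n+1).
\]
It suffices to verify the hypothesis of Lemma~\ref{lem:potential} with $\delta=1/(18r)$. Fix a live subcube $\rho$.

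Suppose first that some tree in the support of $R$, restricted to $\rho$, has an accepting leaf of depth at most $6r$. Let $J$ be the set of literals on the path to this leaf. It is nonempty because $\rho$ is live. Overwriting any $0$-input $x\in\rho$ so that it satisfies $J$ produces a $1$-input. By Fact~\ref{fact:hybrid}, $\Pi(x)$ refutes a uniformly random literal of $J$ with probability at least $1/(18r)$. The Capacity Lemma, applied to $\rho\cap f^{-1}(0)$, gives the required literal.

Now suppose that there is no such leaf. Draw $T\sim R$ and a uniform $y\in\rho$. For each literal $\ell$ on a free variable, let $p(\ell)$ be the probability that $\ell$ appears on the path of $y$ in $T$. By Fact~\ref{fact:basic}(c), $\sum_\ell p(\ell)\le2r$. By Markov's inequality, $T$ accepts $y$ with probability at most $\frac13$.

Let $C\in\mathcal C$ meet $\rho$, and let $y^C\in\rho$ be the result of overwriting $y$ so that it lies in $C$. Then $T$ accepts $y^C$ with probability at least $\frac23$. So with probability at least $\frac13$ the paths of $y$ and $y^C$ separate, in which case the path of $y$ contains a literal inconsistent with $C$. The literals inconsistent with $C$ thus have total $p$-weight at least $\frac13$. Averaging over $C$, some literal $\ell$ is inconsistent with at least a $1/(6r)$ fraction of the members of $\mathcal C$ that meet $\rho$. Either $\rho_\ell$ is not live, or $\log N(\rho_\ell)\le\log N(\rho)-1/(6r)$.
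\end{proof}

The exponent $2$ is optimal, by a standard lifting argument. Ambainis et al.~\cite{ABB+17} give total functions $g$ on $\mathrm{poly}(d)$ bits with deterministic query complexity $d$ and zero-error query complexity $\widetilde O(\sqrt d)$. Replace each variable of $g$ by the parity of two bits. The new function has zero-error rank $\widetilde O(\sqrt d)$. Its rank is at least $d$, because an adversary can force a mistake on the first bit read from each pair and use the second bit to follow an optimal adversary for $g$.

\subsection{A Separation for Zero Error}

A zero-error tree of small rank always yields a short certificate, so the argument for Theorem~\ref{thm:sep} does not apply. We use nested cyclic orders instead. Each input is compatible with most ways of cutting the cycle into a linear order, while an adversary can exploit whichever cut a deterministic algorithm chooses. The lower bound is a Delayer strategy in the sense of~\cite{PI00}.

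\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $m=3h$ and index the variables by the strings in $\mathbb Z_m^h$. A variable is \emph{under} a string $a$ if its index begins with $a$. Given an input and a string $a$ of length less than $h$, let $O(a)$ be the set of $c\in\mathbb Z_m$ such that some variable under $ac$ equals $1$. Define a walk that starts at the empty string. If $O(a)$ is $\{c\}$ or $\{c,c+1\}$ for some $c$, the walk moves from $a$ to $ac$. This $c$ is unique since $m\ge3$. Otherwise the walk stops. Let $f=1$ if and only if the walk reaches a string of length $h$.

\emph{Upper bound.} Choose $s\in\mathbb Z_m$ uniformly. Order $\mathbb Z_m$ as $s,s+1,\dots,s-1$, and order the variables lexicographically. The following algorithm always guesses $0$.
\begin{enumerate}
\item Query the variables in order until a $1$ is found, at index $u=u_1\cdots u_h$. If there is none, output $0$.
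\item For $t=1,\dots,h$, put $a=u_1\cdots u_{t-1}$ and $c=u_t$, and search for a $1$ under the strings $ac'$ with $c'\notin\{c,c+1\}$. Stop at the first $1$ found, keeping the current $a$, $c$, and $c'$. If none is found for any $t$, output $1$.
\item If $c'\ne c-1$, output $0$. Otherwise search for a $1$ under the strings $ac''$ with $c''\notin\{c-1,c\}$. Output $0$ as soon as one is found, and output ``?'' if there is none.
\end{enumerate}
Each step makes at most one mistake. At every level where Step~2 finds nothing, the walk follows $u$. So the output $1$ is always correct, and in Step~3 the walk reaches $a$. When Step~3 outputs $0$, the set $O(a)$ has two non-adjacent elements or at least three elements, so the walk stops at $a$ and the output is correct.

When Step~3 outputs ``?'', we have $O(a)=\{c-1,c\}$. Since $u$ is the first $1$, the symbol $c$ precedes $c-1$ in our order, which forces $s=c$. The walk depends only on the input and takes at most $h$ steps, each of which accounts for at most one value of $s$. So ``?'' has probability at most $h/m=\frac13$.

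\emph{Lower bound.} Fix a tree computing $f$ and any choice of its guesses. An adversary keeps a string $a$, initially empty. It answers $0$ to any query that is not under $a$. It answers a query under $a$ with the opposite of the guess. If that answer is $1$ and the variable is under $ac$, it replaces $a$ by the string $a$ followed by the symbol $c-1$.

Suppose that fewer than $h$ mistakes have been made. Then $a$ has length less than $h$, fewer than $h$ variables under $a$ have been queried, and all of these equal $0$. Set all unqueried variables that are not under $a$ to $0$. If some variable under $a$ is set to $1$, then the walk reaches $a$: at each proper prefix of $a$ it sees exactly the pair $\{c-1,c\}$ from the corresponding move of the adversary. Setting exactly one unqueried variable under $a$ to $1$ therefore gives $f=1$. Setting all of them to $1$ gives $|O(a)|\ge m-(h-1)\ge3$, and so $f=0$. The tree cannot yet be at a leaf. Hence some path has at least $h$ mistakes, and $\rank(f)\ge h$ by Fact~\ref{fact:guess}.
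\end{proof}

\end{document}
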